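# The Price of Separate Encoding for Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several encoders observe correlated Gaussian sources and describe them separately to a decoder, which must meet a mean-square error target for each source. We determine how much more rate they can need than a single encoder that observes everything. For every number of sources we find the exact worst case over all covariances and all targets. It is at most $0.1083\ldots$ bit per source. This was previously known only under a non-degradedness assumption on the targets. We also find the sharp bound at every value of the joint rate. At low rates it follows a square-root law, whose constant we identify. The bounds extend to vector encoders with covariance targets, and one concave program selects a scheme that meets all of them.

## 1 Introduction

Correlated data are often collected in different places. Weather stations record similar temperatures, and neighboring antennas receive similar signals. In each case, a central unit wants to reconstruct all the measurements from as few bits as possible.

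An encoder with access to all the data would spend its bits on the strong principal components and ignore the weak ones. Separate encoders cannot compute these components. How many additional bits do they need? For which sources is the loss largest? And how does it depend on the rate at which the system operates?

We study these questions for $L$ jointly Gaussian sources with individual mean-square error targets. The minimum sum rate of separate encoding is known for two sources, but no general formula is known for three or more. Yang, Zhang and Xiong (2011) nevertheless found the worst-case loss among *non-degraded* problems, in which Gaussian quantization can meet all $L$ targets with equality. This assumption excludes, for instance, a loose target on a source that is strongly correlated with a finely described one. To our knowledge, the worst case without it has remained open.

Section 2 introduces the model and two functions of a spectrum. One is the rate of adding unit noise to every coordinate, and the other is the rate of reverse water-filling at the same total error. Section 3 treats a benchmark in which these are exactly the separate and the joint rate: sources with equal variances and two distinct eigenvalues.

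Section 4 turns to arbitrary sources. We choose the precision of each description by an auxiliary concave problem in which the error targets act as prices. The same precisions then serve as error weights in a lower bound on the joint rate. Theorem 1 shows that this places both rates between the two functions of a single spectrum. Theorem 2, our main result, deduces the exact worst-case loss for each $L$, with no assumption on the covariance or the targets.

In Section 5 we hold the joint rate fixed. Theorem 3 gives the best bound on the separate rate per source that is valid for all $L$. Proposition 2 shows that the loss is at most $0.319\ldots\times\sqrt{L R_{\rm joint}}$ nats and that this constant cannot be lowered. Section 6 extends the bounds to vector encoders, where seven encoders already suffice to approach the worst case. Section 7 concludes. All proofs are in the appendix.

**Related literature.** The coding scheme we use is due to Berger (1978) and Tung (1978). Oohama (1997) and Wagner, Tavildar and Viswanath (2008) established its optimality for two Gaussian sources. For more sources, Wang, Chen and Wu (2010) and Yang, Zhang and Xiong (2013) give sufficient conditions for it to attain the minimum sum rate. Our bounds do not require it to be optimal.

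The closest work is Yang, Zhang and Xiong (2011). They compare parallel Gaussian test channels with reverse water-filling under a sum-distortion constraint, and they identify the worst non-degraded loss and the sources that approach it. That comparison, the constant $0.1083\ldots$ and the extremal sources are theirs. The optimality of the Berger–Tung scheme for those sources is due to Yang and Xiong (2012). We add the reduction that removes non-degradedness, the sharp bounds at a given rate, and the vector case. We include short proofs of the earlier ingredients to keep the paper self-contained.

The study of rate loss goes back to Zamir (1996) for coding with side information, and to Zamir and Berger (1999), who showed that the multiterminal loss vanishes at high resolution. The two spectral functions also appear in the work of Harbuzova, Ordentlich and Polyanskiy (2026) on universal vector quantization.

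## 2 Model

### 2.1 Setup

**Sources.** The vector $X=(X_1,\dots,X_L)$ is centered Gaussian with covariance $\Sigma$, which may be singular. We observe $n$ independent copies of it, and $X_i^n$ denotes the $n$ samples of source $i$. Logarithms are natural, and rates are in nats unless stated otherwise.

**Codes.** In a *separate code*, encoder $i$ sends a message $W_i\in\{1,\dots,M_i\}$ that is a function of $X_i^n$. The rate is $n^{-1}\sum_i\log M_i$. In a *joint code*, one encoder sends one message that is a function of all the sources. In both cases the decoder estimates every sample from what it receives.

**Targets.** Fix $d=(d_1,\dots,d_L)$ with all $d_i>0$. A rate $\rho$ is achievable if, for every $\varepsilon>0$, some code of rate at most $\rho+\varepsilon$ reconstructs each source $i$ with time-averaged mean-square error at most $d_i+\varepsilon$. The smallest achievable rates for the two kinds of codes are $R_{\rm sep}(\Sigma,d)$ and $R_{\rm joint}(\Sigma,d)$. The *loss* is $R_{\rm sep}-R_{\rm joint}\ge0$.

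### 2.2 Preliminary analysis: two spectral rates

We use three standard results. For the first two see Cover and Thomas (2006, Ch. 10), and for the third see El Gamal and Kim (2011, Ch. 12) and Wang, Chen and Wu (2010).

**Rate–distortion theorem.** $R_{\rm joint}$ is the infimum of $I(X;\hat X)$ subject to $\mathbb E(X_i-\hat X_i)^2\le d_i$ for all $i$.

**Reverse water-filling.** Let $V$ be Gaussian with covariance eigenvalues $s_j$, and let $\theta>0$. Then
$$
\mathbb E|V-\hat V|^2\le\sum_j\min(s_j,\theta)\quad\Longrightarrow\quad I(V;\hat V)\ge\frac12\sum_j\log^+\frac{s_j}{\theta}. \tag{1}
$$
Equality holds for a reconstruction whose error covariance has the same eigenvectors and the eigenvalues $\min(s_j,\theta)$.

**Berger–Tung scheme.** Given precisions $\tau_i\ge0$, let $T=\operatorname{diag}(\tau)$. If one observes $\sqrt{\tau_i}X_i$ in independent unit Gaussian noise for each $i$, the error covariance is
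$$
D(\tau)=\Sigma(I+T\Sigma)^{-1}.
$$
Quantization and binning give
$$
D_{ii}(\tau)\le d_i\ \text{ for all } i\quad\Longrightarrow\quad R_{\rm sep}\le\tfrac12\log\det(I+T\Sigma). \tag{2}
$$

Now write $u(s)=s/(1+s)$. A *spectrum* is a finitely supported probability measure $\nu$ on $[0,\infty)$. If $\nu\neq\delta_0$, then $0<\int u\,d\nu<\int s\,d\nu$. Hence there is a unique *water level* $\theta$ with
$$
\int\min(s,\theta)\,d\nu=\int u(s)\,d\nu, \tag{3}
$$
and it lies strictly between zero and the largest point of $\nu$. Define
$$
A(\nu)=\frac12\int\log(1+s)\,d\nu,\qquad B(\nu)=\frac12\int\log^+\frac s\theta\,d\nu,
$$
with $A(\delta_0)=B(\delta_0)=0$. Away from $\delta_0$, the quantities $\theta$, $A$ and $B$ depend continuously on the positions and weights of the atoms.

## 3 The two-eigenvalue case

Fix integers $k,m\ge1$ with $k+m=L$, and put $p=k/L$ and $q=m/L$. By the Schur–Horn theorem (Horn, 1954), there is an orthogonal projection $P$ of rank $m$ whose diagonal entries all equal $q$. For $0<a<b$, consider
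$$
\Sigma=a(I-P)+bP,\qquad d_i=p\,u(a)+q\,u(b)\quad\text{for all } i. \tag{4}
$$

**Proposition 1** (Yang and Xiong, 2012). *For the problem (4) and $\nu=p\delta_a+q\delta_b$,*
$$
R_{\rm sep}=L\,A(\nu),\qquad R_{\rm joint}=L\,B(\nu).
$$

This case shows where the loss comes from. When $a$ is below the water level, the joint encoder ignores the $k$ weak components. Separate encoders cannot isolate the strong components, and they end up spending $\frac k2\log(1+a)$ nats on the weak ones.

## 4 General sources

For general $\Sigma$ and $d$, there may be no precisions that meet every target exactly. We therefore select them through the auxiliary problem
$$
\max_{\tau\in[0,\infty)^L}\ \Big\{\log\det(I+T\Sigma)-\sum_i d_i\tau_i\Big\}. \tag{5}
$$

**Lemma 1.** *Problem (5) is concave and has a solution. Every solution $\tau$ satisfies*
$$
D_{ii}(\tau)\le d_i\ \text{ for all } i,\qquad \sum_i\tau_id_i=\operatorname{tr}\big(TD(\tau)\big).
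$$

The first property makes the Berger–Tung scheme feasible. The second says that the scheme has no slack when the errors are weighted by $\tau$, because any target that is met strictly receives weight zero. This lets us compare the scheme with a joint encoder that faces only the weighted total error.

**Theorem 1.** *Let $\tau$ solve (5), and let $\nu$ give mass $1/L$ to each eigenvalue of $T^{1/2}\Sigma T^{1/2}$. Then*
$$
L\,B(\nu)\ \le\ R_{\rm joint}\ \le\ R_{\rm sep}\ \le\ L\,A(\nu).
$$

The worst case is now a question about spectra. For $0\le p<1$, let
$$
z(p)=\frac{1+p+\sqrt{(1-p)(5-p)}}{2},\qquad g(p)=\frac p2\log z(p)+\frac{1-p}{2}\log\Big(z(p)-\frac1{z(p)}\Big).
$$
Put $\kappa=\max_p g(p)$. Numerically, the maximum is at $p\approx0.8151$, and $\kappa\approx0.07509$ nat, or $0.1083$ bit.

**Theorem 2.** *For every $L\ge1$,*
$$
\sup_{\Sigma,\,d}\ \big(R_{\rm sep}-R_{\rm joint}\big)=\Delta_L:=L\max_{0\le k<L}g(k/L),
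$$
*where $k$ is an integer. In particular, $\Delta_L\le\kappa L$ and $\Delta_L/L\to\kappa$. If $\Sigma$ has rank $K\ge1$, the loss is at most $\Delta_K$.*

The first values are as follows.

| $L$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\Delta_L$ (bits) | 0 | 0.161 | 0.300 | 0.426 | 0.541 |

Thus degraded targets never produce a larger loss than the worst non-degraded ones. The upper bound $\Delta_L$ can also be obtained by deleting the sources with $\tau_i=0$ and applying the result of Yang, Zhang and Xiong (2011) to those that remain. The appendix gives a direct proof.

That proof bounds the whole interval in Theorem 1. Hence the Berger–Tung scheme selected by (5) is always within $\Delta_L$ of the unknown optimum $R_{\rm sep}$. No other code can save more than $\Delta_L$ over it, even if the encoders may exchange their data at no cost.

## 5 The loss at a given rate

The worst case in Theorem 2 is approached as the strong eigenvalue, and with it the rate, tends to infinity. To bound the loss at a given rate, we first show that two eigenvalues still suffice.

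**Lemma 2.** *Let $\nu\neq\delta_0$ be a spectrum with water level $\theta$. There is a spectrum $\nu'=p\delta_a+(1-p)\delta_b$, with $0\le a\le\theta<b$ and $0\le p<1$, that has the same water level and satisfies*
$$
A(\nu')\ge A(\nu),\qquad B(\nu')\le B(\nu).
$$

For $r\ge0$, define
$$
G(r)=\sup\{A(\nu):\ \nu\text{ has at most two atoms and }B(\nu)\le r\}.
$$
This is an optimization over three real parameters, and it does not involve $L$.

**Theorem 3.** *For all $L$, $\Sigma$ and $d$,*
$$
R_{\rm sep}\le L\,G(R_{\rm joint}/L).
$$
*The bound is sharp at every rate $r>0$, in the sense that*
$$
\lim_{L\to\infty}\ \frac1L\sup\{R_{\rm sep}(\Sigma,d):\ R_{\rm joint}(\Sigma,d)\le Lr\}=G(r).
$$

At low rates the bound has a simple form. Let
$$
c=\max_{y>0}\frac{1-e^{-y}}{2\sqrt y}=0.319\ldots
$$

**Proposition 2.** *For all $L$, $\Sigma$ and $d$,*
$$
R_{\rm sep}-R_{\rm joint}\le c\sqrt{L\,R_{\rm joint}}.
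$$
*Moreover, $G(r)\sim c\sqrt r$ as $r\downarrow0$, so no smaller constant is valid for all $L$.*

The loss per source therefore vanishes with the rate, but much more slowly than the rate itself. In the extremal problems, a few strong components are spread over many sources, and separate encoders spend almost all their bits on the weak components.

## 6 Extension: vector encoders

Suppose that encoder $i$ observes a Gaussian vector of dimension $n_i$. Its time-averaged error covariance must be at most a given positive definite matrix $\mathsf D_i$, up to $\varepsilon I$, in the semidefinite order. Let $N=\sum_i n_i$. The standard results of Section 2.2 hold with these constraints and with block-diagonal positive semidefinite $T$.

**Proposition 3.** *With vector encoders, the loss is at most $\Delta_N$, and the upper bounds of Theorem 3 and Proposition 2 hold with $N$ in place of $L$. For every fixed number $L\ge7$ of encoders,*
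$$
\sup\ \frac{R_{\rm sep}-R_{\rm joint}}{N}=\kappa,
$$
*where the supremum is over dimensions, covariances and targets.*

Dividing the coordinates among seven encoders can thus cost as much per coordinate as giving each coordinate its own encoder.

## 7 Conclusion

We have determined the worst-case price of separate encoding for any number of Gaussian sources and arbitrary individual error targets. We have also found its sharp dependence on the rate as the number of sources grows. One vector of precisions provides both the coding scheme and the weights of the lower bound.

These results do not determine $R_{\rm sep}$ for each individual problem. They also leave open the exact worst case when both $L$ and the rate are fixed, and the exact constant for two to six vector encoders.

## Appendix A. Main Proofs

### A.1 Proofs for Section 3: The two-eigenvalue case

#### A.1.1 Proof of Proposition 1

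Write $Q=I-P$, $\alpha=u(a)$ and $\beta=u(b)$. Summing the targets and using (1) and (3) gives $R_{\rm joint}\ge LB(\nu)$. The water-filling error covariance is $\min(a,\theta)Q+\min(b,\theta)P$. Its diagonal entries equal $d_i$, so $R_{\rm joint}=LB(\nu)$.

With $T=I$ we have $D(\tau)=\alpha Q+\beta P$, whose diagonal entries also equal $d_i$. By (2), $R_{\rm sep}\le LA(\nu)$.

For the converse we follow the method of Wagner, Tavildar and Viswanath (2008) and Wang, Chen and Wu (2010). Take a separate code with rate $\rho$, messages $W=(W_1,\dots,W_L)$ and errors at most $d_i+\varepsilon$.

*Step 1: an auxiliary source.* At each time, write $X$ as the sum of a Gaussian vector $Y$ with covariance $(b-a)P$ and independent Gaussian noise with covariance $aI$. Put $\eta=1-a/b$. Gaussian regression gives
$$
Y=\eta PX+Z,
$$
where $Z$ has covariance $a\eta P$. The sequence $Z^n$ is independent of $X^n$, and hence of $(X^n,W)$.

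Let $D$ and $\Gamma$ be the time-averaged error covariances of $\hat X=\mathbb E[X\mid W]$ and of $\mathbb E[X\mid W,Y^n]$. Given $Y^n$, the pairs $(X_i^n,W_i)$ are independent across $i$. The sources therefore remain independent given $(W,Y^n)$, and $\Gamma$ is diagonal. Since $P$ has constant diagonal,
$$
\gamma:=\frac{\operatorname{tr}\Gamma}{L}=\frac{\operatorname{tr}(P\Gamma)}{m}=\frac{\operatorname{tr}(Q\Gamma)}{k}. \tag{6}
$$
Define $\alpha'=\operatorname{tr}(QD)/k$ and $\beta'=\operatorname{tr}(PD)/m$. The targets imply
$$
p\alpha'+q\beta'\le p\alpha+q\beta+\varepsilon. \tag{7}
$$

*Step 2: two bounds on $\gamma$.* Conditioning reduces error covariance, so $\gamma\le\alpha'$ by (6). Next, estimate $PX$ by $P\hat X+t(Y-\eta P\hat X)$. The mean-square error per dimension is $(1-t\eta)^2\beta'+t^2a\eta$. Choosing $t=\beta'/(a+\eta\beta')$ and using (6) again gives
$$
\gamma\le\min\Big\{\alpha',\ \frac{a\beta'}{a+\eta\beta'}\Big\}. \tag{8}
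$$

*Step 3: the rate.* We have
$$
n\rho\ge H(W)=I(X^n;W\mid Y^n)+I(Y^n;W).
$$
Given $Y^n$, the vector $X^n$ is white with variance $a$ in $nL$ dimensions, and it is estimated with average error $\gamma$. The vector $Y^n$ is white with variance $\eta b$ on a space of dimension $nm$, and $\eta P\hat X$ estimates it with error $\eta^2\beta'+a\eta$ per dimension. Apply (1) to both, using Jensen's inequality for the conditional term. This shows that $\gamma>0$ and
$$
\frac{2\rho}{L}\ge\log\frac a\gamma+q\log\frac{b}{a+\eta\beta'}. \tag{9}
$$

*Step 4: two cases.* Note that $\eta+a/\beta=a/\alpha=1+a$ and $b/\beta=1+b$. If $\beta'\le\beta$, the second bound in (8) gives
$$
\frac{2\rho}{L}\ge p\log\Big(\eta+\frac a{\beta'}\Big)+q\log\frac b{\beta'}\ge p\log(1+a)+q\log(1+b)=2A(\nu).
$$

If $\beta'>\beta$, replace $\gamma$ by $\alpha'$ in (9). The resulting expression is convex in $(\alpha',\beta')$ and equals $2A(\nu)$ at $(\alpha,\beta)$. Its tangent plane and (7) give
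$$
\begin{aligned}
\frac{2\rho}{L}&\ge2A(\nu)-\frac{\alpha'-\alpha}{\alpha}-\frac{q\eta(\beta'-\beta)}{a+\eta\beta}\\
&\ge2A(\nu)-\frac{\varepsilon}{p\alpha}+q(\beta'-\beta)\Big(\frac1{p\alpha}-\frac1\beta\Big)\ \ge\ 2A(\nu)-\frac{\varepsilon}{p\alpha}.
\end{aligned}
$$
Letting $\varepsilon\downarrow0$ proves $R_{\rm sep}\ge LA(\nu)$. ∎

### A.2 Proofs for Section 4: General sources

#### A.2.1 Proof of Lemma 1

The determinant in (5) equals $\det(I+\Sigma^{1/2}T\Sigma^{1/2})$, so the objective is concave. It is at most
$$
L\log(1+\|\Sigma\|\operatorname{tr}T)-(\min_i d_i)\operatorname{tr}T,
$$
which tends to $-\infty$ as $\operatorname{tr}T\to\infty$. A maximizer therefore exists.

The derivative in $\tau_i$ is $D_{ii}(\tau)-d_i$. At a maximizer it is nonpositive, and it is zero if $\tau_i>0$. Both claims follow. ∎

#### A.2.2 Proof of Theorem 1

Let $s_1,\dots,s_L$ be the eigenvalues of $T^{1/2}\Sigma T^{1/2}$, which are also those of $T\Sigma$. Lemma 1 and (2) give $R_{\rm sep}\le LA(\nu)$. A joint encoder can imitate separate ones, so $R_{\rm joint}\le R_{\rm sep}$.

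For the first inequality we may assume $\nu\ne\delta_0$. If $\hat X$ meets all the targets, then Lemma 1 and (3) give
$$
\mathbb E\big|T^{1/2}(X-\hat X)\big|^2\le\sum_i\tau_id_i=\operatorname{tr}\big(T\Sigma(I+T\Sigma)^{-1}\big)=\sum_ju(s_j)=\sum_j\min(s_j,\theta).
$$
By data processing and (1),
$$
I(X;\hat X)\ge I(T^{1/2}X;T^{1/2}\hat X)\ge LB(\nu).
$$
Taking the infimum over $\hat X$ completes the proof. ∎

#### A.2.3 Proof of Theorem 2

For $L=1$, the loss is zero, $A=B$, and $g(0)=0$. Assume $L\ge2$.

*Step 1: a compact parametrization.* Describe the eigenvalues by $u_j=u(s_j)\in[0,1]$, where $u_j=1$ stands for $s_j=\infty$. With $s=u/(1-u)$, define
$$
\phi(u,\theta)=\begin{cases}\log(1+s)-(s-u)/\theta,& s\le\theta,\\[2pt] \log(\theta/u)+u/\theta-1,& s\ge\theta.\end{cases}
$$
This function is $C^1$ on $[0,1]\times(0,\infty)$. Writing $z=1+s$, its derivatives are
$$
\partial_\theta\phi=\frac{\min(s,\theta)-u}{\theta^2},\qquad 
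\partial_u\phi=\begin{cases}z-(z^2-1)/\theta,& s\le\theta,\\[2pt] 1/\theta-1/u,& s\ge\theta.\end{cases} \tag{10}
$$
Both expressions for $\partial_u\phi$ equal $-1$ at $s=\theta$.

For $\mathbf u\in[0,1]^L$, let
$$
\Phi(\mathbf u)=\inf_{\theta>0}\sum_j\phi(u_j,\theta).
$$
If $\mathbf u\ne0$, then by (10) the unique minimizer is the solution of $\sum_j\min(s_j,\theta)=\sum_ju_j$. It depends continuously on $\mathbf u$, so $\Phi$ is continuous away from zero. By the envelope theorem, $\partial_j\Phi=\partial_u\phi(u_j,\theta)$, with one-sided derivatives at the boundary. When all $s_j$ are finite, substituting the minimizer gives
$$
\Phi(\mathbf u)=2L\big(A(\nu)-B(\nu)\big). \tag{11}
$$

*Step 2: the maximizer.* As an infimum of continuous functions, $\Phi$ is upper semicontinuous, so it attains its maximum on $[0,1]^L$. We show that this maximum is at most $2\Delta_L$. Since $\Phi(0)=0\le\Delta_L$, we may take a maximizer $\mathbf u\neq0$.

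No coordinate is zero, because $\partial_u\phi(0,\theta)=1$. By (10), each coordinate is of one of three types:

1. $s_j<\theta$ and $\theta=z_j-1/z_j$, where $z_j=1+s_j$;
2. $s_j>\theta$ and $u_j=\theta<1$;
3. $u_j=1$.

Let $H=\{j:s_j>\theta\}$ and $h=|H|\ge1$. No $s_j$ equals $\theta$, so $H$ is constant near $\mathbf u$. In that neighborhood,
$$
h\theta=\sum_{j\in H}u_j-\sum_{j\notin H}(s_j-u_j),\qquad 
\Phi=\sum_{j\notin H}\log(1+s_j)+h\log\theta-\sum_{j\in H}\log u_j. \tag{12}
$$

Suppose coordinate $j$ is of type 2. If $h=1$, the first equation in (12) gives $\theta<u_j$, because the other $L-1$ coordinates are positive. This contradicts $u_j=\theta$. If $h\ge2$, then $\partial\theta/\partial u_j=1/h$, and
$$
\frac{\partial^2\Phi}{\partial u_j^2}=\frac{1-1/h}{\theta^2}>0.
$$
This contradicts maximality. So type 2 does not occur.

*Step 3: the value.* Let $k=L-h$ and $p=k/L$. If $k=0$, then $\theta=1$ and $\Phi=0$. Otherwise the $k$ coordinates of type 1 share the value $z>1$ determined by $\theta=z-1/z$. The first equation in (12) becomes
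$$
(1-p)\Big(1-z+\frac1z\Big)=p\,\frac{(z-1)^2}{z},\qquad\text{that is,}\qquad z^2-(1+p)z+2p-1=0.
$$
This quadratic is negative at $z=1$, so its only root above one is $z(p)$. The second equation in (12) now gives $\Phi=2Lg(p)\le2\Delta_L$. Together with (11) and Theorem 1, this proves the upper bound.

*Step 4: sharpness.* Fix $1\le k<L$ and $p=k/L$. In (4), take $a=z(p)-1$ and let $b\to\infty$. At the limiting point $\mathbf u$, the number $z(p)-1/z(p)$ exceeds $a$ and solves the first equation in (12). It is therefore the water level, and $\Phi(\mathbf u)=2Lg(p)$. By Proposition 1, (11) and continuity, the loss tends to $Lg(p)$. The case $k=0$ is covered by nonnegativity of the loss.

Finally, if $\Sigma$ has rank $K$, at most $K$ of the eigenvalues in Theorem 1 are nonzero. Since $\phi(0,\theta)=0$, we may delete $L-K$ zero eigenvalues and apply the upper bound in dimension $K$. The limit $\Delta_L/L\to\kappa$ follows from continuity of $g$. ∎

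### A.3 Proofs for Section 5: The loss at a given rate

#### A.3.1 Proof of Lemma 2

We first modify the part of $\nu$ above $\theta$, using an interpolation argument from the theory of Chebyshev systems (Karlin and Studden, 1966). We then merge the remaining mass.

*Step 1: above the water level.* Put $u_0=u(\theta)$ and $\ell(u)=-\log(1-u)$, so that
$$
\log(1+s)=\ell(u(s)),\qquad \log s=\log u(s)+\ell(u(s)). \tag{13}
$$
Let $U$ have the law of $u(s)$ conditional on $s>\theta$, and let $\bar u=\mathbb EU\in(u_0,1)$. For $v\in[\bar u,1)$, let $U_v$ take values in $\{u_0,v\}$ and have mean $\bar u$.

At $v=\bar u$, Jensen's inequality gives $\mathbb E\ell(U_v)\le\mathbb E\ell(U)$. As $v\uparrow1$, $\mathbb E\ell(U_v)\to\infty$. We may therefore choose $v$ with $\mathbb E\ell(U_v)=\mathbb E\ell(U)$.

Since $\ell$ is strictly convex, there are unique constants $c_0,c_1,c_2$ for which
$$
f(u)=\log u-c_0-c_1u-c_2\ell(u)
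$$
satisfies $f(u_0)=f(v)=f'(v)=0$. By Rolle's theorem, $f''(w)=0$ for some $w\in(u_0,v)$. The function
$$
(1-u)^2f''(u)=-c_2-\Big(\frac{1-u}{u}\Big)^2
$$
is strictly increasing. Hence $f$ is concave on $[u_0,w]$ and convex on $[w,1)$.

On $[w,1)$ we have $f\ge0$, because $f(v)=f'(v)=0$. On $[u_0,w]$ we then have $f\ge0$, because both endpoint values are nonnegative. Consequently,
$$
\mathbb E\log U-\mathbb E\log U_v=\mathbb Ef(U)-\mathbb Ef(U_v)\ge0.
$$
Replace $U$ by $U_v$. Both sides of (3) are unchanged. By (13), $A$ is unchanged and $B$ does not increase. The only atom above $\theta$ is now $b=v/(1-v)$.

*Step 2: at or below the water level.* Let $x(s)=s-u(s)=s^2/(1+s)$, which is increasing. Replace the mass in $[0,\theta]$, if there is any, by one atom $a\in[0,\theta]$ with the same conditional mean of $x$. This preserves (3) and $B$.

Since $x(s)=2\cosh(\log(1+s))-2$, the quantity $\log(1+s)$ is a concave function of $x(s)$. By Jensen's inequality, $A$ does not decrease. ∎

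#### A.3.2 Proof of Theorem 3

Take $\nu$ from Theorem 1. If $\nu=\delta_0$, both rates are zero. Otherwise Lemma 2 gives a spectrum $\nu'$ with at most two atoms such that $B(\nu')\le R_{\rm joint}/L$ and $R_{\rm sep}\le LA(\nu')$. This proves the inequality.

For sharpness, fix $r>0$, $\varepsilon\in(0,1)$, and a spectrum $\nu\ne\delta_0$ with at most two atoms and $B(\nu)\le r$. Let $L'=\lfloor(1-\varepsilon)L\rfloor$. Choose spectra $\nu_L$ as in Proposition 1, for $L'$ sources, whose atoms and weights converge to those of $\nu$. Add $L-L'$ sources that are identically zero, which changes neither rate. Then
$$
\frac{R_{\rm joint}}{L}\to(1-\varepsilon)B(\nu)<r,\qquad \frac{R_{\rm sep}}{L}\to(1-\varepsilon)A(\nu).
$$
Let $\varepsilon\downarrow0$ and take the supremum over $\nu$. Since $G$ is nondecreasing, the inequality already proved gives the matching upper limit. ∎

#### A.3.3 Proof of Proposition 2

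By Theorem 1 and Lemma 2, it suffices to prove $A-B\le c\sqrt B$ for spectra $p\delta_a+q\delta_b$ with $a\le\theta<b$ and $q=1-p>0$. For these, (3) reads
$$
p\,x(a)=q\,\big(u(b)-\theta\big), \tag{14}
$$
where $x(a)=a^2/(1+a)$. In particular, $u(b)\ge\theta$. The inequality $t^2\le2\cosh t-2$ gives $\log^2(1+a)\le x(a)$. Hence
$$
2(A-B)=p\log(1+a)+q\log\frac{\theta}{u(b)}\le\sqrt{p\,x(a)}=\sqrt{q\,(u(b)-\theta)}.
$$
Write $\theta=be^{-2y}$ with $y>0$, so that $B=qy$. Maximizing over $b$ gives
$$
u(b)-\theta=\frac b{1+b}-be^{-2y}\le(1-e^{-y})^2\le4c^2y,
$$
with equality in the first inequality at $b=e^y-1$. Thus $A-B\le c\sqrt B$. It also follows that $G(r)\le r+c\sqrt r$.

For sharpness, let $y$ attain the maximum defining $c$, and set $b=e^y-1$ and $\theta=be^{-2y}$. For small $a>0$, determine $q$ from (14). As $a\downarrow0$,
$$
A\sim\frac a2,\qquad B=qy\sim\frac{a^2y}{(1-e^{-y})^2}=\frac{a^2}{4c^2}.
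$$
Since $B$ is continuous in $a$, it takes every sufficiently small positive value. Therefore $G(r)\sim c\sqrt r$. By the sharpness in Theorem 3, the constant $c$ cannot be lowered. ∎

### A.4 Proofs for Section 6: Vector encoders

#### A.4.1 Proof of Proposition 3

Maximize
$$
\log\det(I+T\Sigma)-\sum_i\operatorname{tr}(T_i\mathsf D_i)
$$
over block-diagonal $T$ with positive semidefinite blocks $T_i$. A maximizer exists as in Lemma 1. Let $D=\Sigma(I+T\Sigma)^{-1}$ at this maximizer.

Adding a small positive semidefinite matrix to $T_i$ shows that the $i$th diagonal block of $D$ is at most $\mathsf D_i$. Multiplying $T$ by a scalar near one shows that $\operatorname{tr}(TD)=\sum_i\operatorname{tr}(T_i\mathsf D_i)$. The proof of Theorem 1 now gives
$$
NB(\nu)\le R_{\rm joint}\le R_{\rm sep}\le NA(\nu),
$$
where $\nu$ is uniform on the $N$ eigenvalues of $T^{1/2}\Sigma T^{1/2}$. The spectral bounds in Sections A.2 and A.3 then give all the stated upper bounds.

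For sharpness, observe that Proposition 1 holds for vector encoders, with $N$ in place of $L$, under two conditions: every diagonal block of $P$ equals $qI$, and $\mathsf D_i=(p\,u(a)+q\,u(b))I$. Indeed, $\Gamma$ is then block diagonal, so (6) still holds, and the rest of the proof is unchanged.

We use the following theorem of Kruglyak, Rabanovich and Samoilenko (2002, 2003). For $L\ge5$ and every rational
$$
\lambda\in\Big[\tfrac12\big(L-\sqrt{L^2-4L}\big),\ \tfrac12\big(L+\sqrt{L^2-4L}\big)\Big],
$$
there are orthogonal projections $\Pi_1,\dots,\Pi_L$ on a finite-dimensional complex space with $\sum_i\Pi_i=\lambda I$.

Regard this space as a real one. By taking the direct sum of all cyclic relabelings, we may assume that the projections have equal positive rank. Write $\Pi_i=V_iV_i^{\top}$ with $V_i^{\top}V_i=I$, and put $V=[V_1\ \cdots\ V_L]$. Then $VV^{\top}=\lambda I$. Hence $P=V^{\top}V/\lambda$ is an orthogonal projection whose diagonal blocks equal $I/\lambda$.

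Step 4 of the proof of Theorem 2 now yields problems whose loss per coordinate tends to $g(1-1/\lambda)$. The maximum of $g$ corresponds to $\lambda\approx5.41$. For every $L\ge7$, the interval above contains $[1.21,\,5.79]$. Approximating the maximizing $\lambda$ by rationals completes the proof. ∎
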